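\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rf}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{An exact amplitude equation for pulse reversals in stochastic neural fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a neural field with linear adaptation and additive noise near the drift bifurcation, where a stationary bump gives way to two counter-propagating pulses. Kilpatrick and Faye formally derived a stochastic Landau equation for the pulse speed. We prove that this equation has an exact counterpart. On a fixed neighborhood of the bumps, a smooth function of the field obeys the cubic Landau equation up to a random change of time and the It\^o correction, provided the distance $\mu$ to the bifurcation is replaced by a renormalized value $m(\mu)$. We deduce attractivity and a pathwise approximation that survives exponentially rare reversals of direction, with no relation imposed between $\mu$ and the noise strength $\ve$. We also obtain the mean reversal time with relative error $O(\sqrt\mu)$, uniformly for $\ve\lesssim\mu$. The unrenormalized equation predicts this time correctly if $\mu^3/\ve^2\to0$, and an explicit example shows that the condition is sharp.
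\end{abstract}

\section{Introduction}\label{intro}
Localized patterns of cortical activity are thought to hold continuous quantities in memory, such as the location of a visual cue \cite{compte00}. The fate of the stored value depends on how the pattern moves, and neural fields are the standard continuum setting in which to study this motion \cite{amari77,bressloff12}. Local negative feedback can turn a stationary bump into a traveling pulse \cite{pinto01}. Noise then makes the pulse wander and occasionally reverse its direction \cite{laing01}.

We consider the ring model with linear adaptation,
\begin{subequations}\label{model}
\begin{align}
\d u(x,t)&=\Big[-u(x,t)-\beta v(x,t)+\int_{-\pi}^{\pi}w(x-y)f(u(y,t))\,\d y\Big]\d t,\\
\d v(x,t)&=\alpha[u(x,t)-v(x,t)]\,\d t+\ve\,\d W(x,t).
\end{align}
\end{subequations}
Here $u$ is the synaptic drive, and $v$ is an adaptation variable with strength $\beta>0$ and rate $\alpha>0$. The weight $w$ is even, periodic and absolutely continuous. The firing rate $f$ is smooth and bounded with $f'>0$. The noise is a $Q$-Wiener process with $Q\varphi=\mathbf C*\varphi$, where the even function $\mathbf C$ has Fourier coefficients $\mathbf C_j\ge0$ with $\sum j^2\mathbf C_j<\infty$. It may act on as few as two Fourier modes.

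Bumps lose stability when $\mu:=\beta-\alpha$ becomes positive. By a formal expansion, Kilpatrick and Faye \cite{kf14} found that the position $\Delta$ and speed $c$ then obey
\begin{equation}\label{KF}
\d\Delta=c\,\d t,\qquad \d c=(\mu c-\Gamma c^3)\,\d t+\ve\sigma\,\d B,
\end{equation}
with explicit constants $\Gamma$ and $\sigma$. They used \eqref{KF} to predict the mean time between reversals, and they left open the proof of attractivity and approximation on a fixed time window. Such a proof would not by itself justify the prediction. A reversal takes a time exponential in $\mu^2/\ve^2$, so any truncation error in the drift is amplified without bound as $\ve\to0$.

The rigorous theory of noisy patterns has since advanced considerably \cite{kruger14,inglis16}, and now reaches exponentially long times \cite{maclaurin20,adams25}. It relies on a spectral gap transverse to the translations, which closes at $\mu=0$. Amplitude equations for stochastic partial differential equations have been justified when $\ve$ is comparable to $\mu$ \cite{blomker01,blomker04}, and sample paths can be confined near center manifolds in finite dimensions \cite{berglund03}. Transition times that remain sharp through a bifurcation are known for gradient systems \cite{berglund10,berglund13}. Without a Gibbs measure, the formula of Bouchet and Reygner \cite{bouchet16} was recently proved by Nectoux \cite{nectoux26} for a fixed nondegenerate double well in $\R^n$ with elliptic noise, assuming that a smooth solution of the Hamilton--Jacobi equation is given. None of these transition time results covers \eqref{model}, which is infinite-dimensional and irreversible, has degenerate noise, and has coalescing wells.

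Our approach is to remove the truncation error altogether. We construct a function $\xi$ of the field and a parameter $m=\mu+O(\mu^2)$, both independent of $\ve$, such that near the circle of bumps
\begin{equation}\label{exact}
\d\xi=a\,(m\xi-\Gamma\xi^3)\,\d t+\ve^2r\,\d t+\ve\sigma\sqrt a\,\d B .
\end{equation}
The function $r$ is bounded and $a$ is close to one. Since the same factor $a$ multiplies the drift and the variance, it only changes the clock. The remaining term has the size of the variance, so it does not affect exponential rates. One consequence is that, for $\ve\le\mu\ll1$, the mean time taken by a pulse to reverse is
\begin{equation}\label{EK}
\frac{\sqrt2\,\pi}{m}\exp\Big(\frac{m^2}{2\Gamma\sigma^2\ve^2}\Big)\Big[1+O\Big(\sqrt\mu+\frac{\ve^2}{\mu^2}\Big)\Big],
\end{equation}
however small $\ve$ is compared with $\mu$. Here we stop the solution in the exponentially unlikely event that it first leaves the neighborhood of the bumps.

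The function $\xi$ solves an eikonal equation. Equations of this kind were used by Mangel and Ludwig \cite{mangel77} and Mangel \cite{mangel79} in formal expansions for low-dimensional diffusions, including the case of coalescing steady states. Formal reductions of the large deviation Hamiltonian near bifurcations and slow manifolds appear in \cite{dykman94,heckman14}. What we add is an existence proof, uniform through the bifurcation and valid for a field with a continuous symmetry, together with the resulting error estimates.

We proceed as follows. Section \ref{drift} recalls the drift instability and states our hypotheses. In section \ref{csman} we construct a center-stable manifold for an auxiliary Hamiltonian system, and in section \ref{amp} we extract \eqref{exact} from it (Theorem \ref{thmamp}). Attractivity is proved in section \ref{attract} (Theorem \ref{thmattr}). Section \ref{switch} gives the mean reversal time (Theorem \ref{thmswitch}) and the range in which \eqref{KF} predicts it. Finally, section \ref{wander} gives the pathwise approximation (Theorem \ref{thmapprox}) and two limit laws for the position.

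\section{Drift instability of bumps}\label{drift}
We begin with the deterministic structure, most of which can be found in \cite{kf14}. We work in the space $\X=H^1_{per}([-\pi,\pi],\R^2)$ with norm $\|\cdot\|$. The pairing $\la\cdot,\cdot\ra$, adjoints $^\dagger$ and gradients $\nabla$ refer to $L^2$. For $X=(u,v)$, system \eqref{model} reads
\[
\d X=F(X,\mu)\,\d t+\ve\,(0,\d W).
\]
The map $F$ is smooth, its derivatives are bounded on bounded sets, and its nonlinear part is bounded. Hence there is a unique global strong solution, to which It\^o's formula applies \cite{daprato}. Both $F$ and $\bQ:=\mathrm{diag}(0,Q)$ commute with the translations $\T_\theta X=X(\cdot-\theta)$ and the reflection $\Rf X=X(-\,\cdot)$.

Let $U$ be an even solution of $(1+\alpha)U=w*f(U)$ with $\la U,\cos\ra>0$, and put $\psi=f'(U)U'$. The compact operator $\mathcal K\varphi=w*(f'(U)\varphi)$ is symmetric for the weight $f'(U)$, and $\mathcal KU'=(1+\alpha)U'$. We assume throughout that
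\begin{enumerate}
\item[(H1)] $1+\alpha$ is the largest eigenvalue of $\mathcal K$ and is simple;
\item[(H2)] the two constants
\[
\Gamma:=-\frac{\la\psi,U'''\ra}{\alpha\la\psi,U'\ra},\qquad \sigma^2:=\frac{\alpha^2\la\psi,Q\psi\ra}{\la\psi,U'\ra^2}
\]
are positive.
\end{enumerate}
Thus the bump has no instability other than drift, the bifurcation is supercritical, and the noise reaches the critical mode. Since $-(1+\alpha)\la\psi,U'''\ra=\la\psi',w*\psi'\ra$, we have $\Gamma>0$ whenever the nonconstant Fourier modes of $w$ have nonnegative coefficients.

By (H1), $1+\alpha-\mathcal K$ is invertible on even functions. Therefore $U$ continues to even solutions $U_\mu$ of $(1+\beta)U_\mu=w*f(U_\mu)$. They are smooth in $(x,\mu)$, because convolution with $w$ gains a derivative. We write $X_\mu=(U_\mu,U_\mu)$ and $L=D_XF(X_0,0)$. The spectrum of $L$ consists of the roots of
\[
\lambda^2+(1+\alpha-\nu)(\lambda+\alpha)=0,\qquad \nu\in\mathrm{spec}\,\mathcal K .
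\]
So $0$ is an eigenvalue of algebraic multiplicity two, and the rest of the spectrum lies in $\Re\lambda\le-2\Lambda$ for some $\Lambda>0$. The same holds for $L^\dagger$ on $\X$. The vectors
\[
\zeta_0=-(U',U'),\quad \zeta_1=\Big(0,\frac{U'}\alpha\Big),\quad \zeta_0^*=\frac{(-\psi,0)}{\la\psi,U'\ra},\quad \zeta_1^*=\frac{\alpha(-\psi,\psi)}{\la\psi,U'\ra}
\]
satisfy $L\zeta_0=0$, $L\zeta_1=\zeta_0$, $L^\dagger\zeta_1^*=0$, $L^\dagger\zeta_0^*=\zeta_1^*$ and $\la\zeta_i^*,\zeta_j\ra=\delta_{ij}$.

We locate the pattern by the angle $\theta(X)=\arg\int u(x)\e^{ix}\d x$, and let $\Delta(t)$ be a continuous lift of $\theta(X(t))$. The noise does not act directly on $u$, so $\Delta$ is differentiable:
\[
\dot\Delta=c(X),\qquad c(X):=D\theta(X)F(X,\mu).
\]
Note that $D\theta(X_0)\zeta_0=1$, and hence $Dc(X_0)\zeta_1=1$ at $\mu=0$. Below, $K$ and $\kappa$ denote positive constants that may change from line to line and never depend on $\mu$ or $\ve$.

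\section{Center-stable manifold at the drift bifurcation}\label{csman}
By It\^o's formula, \eqref{exact} will follow once we solve
\begin{equation}\label{eik}
\la\nabla\xi,F\ra=a\,(m\xi-\Gamma\xi^3),\qquad a:=\sigma^{-2}\la\nabla\xi,\bQ\nabla\xi\ra .
\end{equation}
If $\xi$ is a solution, then $S=(\Gamma\xi^2-m)^2/(2\Gamma\sigma^2)$ satisfies $H(X,\nabla S)=0$, where
\[
H(X,P)=\la P,F(X,\mu)\ra+\tfrac12\la P,\bQ P\ra .
\]
We will find the graph of $\nabla S$ inside a center-stable manifold of the vector field
\[
V_H=\big(F+\bQ P,\,-D_XF^\dagger P\big),
\]
which is smooth on $\X\times\X$. It satisfies $\omega(V_H,\cdot)=\d H$ for the form $\omega((X_1,P_1),(X_2,P_2))=\la P_2,X_1\ra-\la P_1,X_2\ra$, and it conserves the momentum $J=-\la P,X'\ra$. Its linearization at $(X_0,0)$, $\mu=0$, is
\[
M=\begin{pmatrix}L&\bQ\\0&-L^\dagger\end{pmatrix}.
\]
The center space of $M$ has dimension four, and its center-stable space is $\X\times\mathrm{span}(\zeta_0^*,\zeta_1^*)$.

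Orbits travel around the whole circle of bumps. We cannot follow them in a comoving frame, because translation is not differentiable on $\X$. We therefore translate only finitely many modes. Let $\Pi_N$ project onto the Fourier modes $|j|\le N$, where $N\ge1$, and factor $\T_\theta=\T^{lo}_\theta\T^{hi}_\theta$ with
\[
\T^{lo}_\theta=\T_\theta\Pi_N+I-\Pi_N,\qquad \T^{hi}_\theta=\Pi_N+\T_\theta(I-\Pi_N).
\]
Let $\mathcal Y\subset\X$ be the $L^2$-orthogonal complement of $(\sin x,0)$. We introduce coordinates $\bz=(\theta,\by)$, with $\by=(Y,p_\theta,P_Y)\in\mathcal Y\times\R\times\mathcal Y$, through
\[
X=\T_\theta X_\mu+\T_\theta^{lo}Y,\qquad \la P,\d X\ra=p_\theta\,\d\theta+\la P_Y,\d Y\ra .
\]
Since $\zeta_0\notin\mathcal Y$, this is a smooth change of variables for small $Y$. It is periodic in $\theta$ and keeps $\omega$ in canonical form. Translations now act by $(\theta,\by)\mapsto(\theta+s,\T_s^{hi}\by)$, leaving $p_\theta$ fixed. The reflection acts as a linear isometry, and $J=p_\theta-\la P_Y,(I-\Pi_N)Y'\ra$.

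Let $M_\theta$ be the linearization of $V_H$ at the equilibrium $(\theta,0)$ for $\mu=0$. Then $M_0$ is similar to $M$ and does not depend on $N$, and $M_\theta=\T^{hi}_\theta M_0\T^{hi}_{-\theta}$. Moreover, $M_0$ is the sum of a constant matrix acting on the modes $|j|\ge2$, which commutes with $\T_\theta^{hi}$, and a compact operator. It follows that
\[
\epsilon_N:=\sup_\theta\|M_\theta-M_0\|\to0\qquad\text{as }N\to\infty .
\]
Let $\bar M$ be the average of $M_\theta$ over $\theta$. It is the vector field of the quadratic Hamiltonian $\bar H(\by)=\frac12\omega(\bar M\bz,\bz)$, which is invariant under both symmetries.

Fix a large integer $k$ and $0<\nu<\Lambda/(k+2)$. For large $N$, the operator $\bar M$ has a spectral splitting $E^s\oplus E^c\oplus E^u$ close to that of $M_0$. The space $E^c$ has dimension four and contains the $\theta$-axis. For $t\ge0$ the projections satisfy
\begin{equation}\label{tri}
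\|\e^{t\bar M}\Pi^s\|+\|\e^{-t\bar M}\Pi^u\|\le K\e^{-\Lambda t},\qquad \|\e^{\pm t\bar M}\Pi^c\|\le K\e^{\nu t/2}.
\end{equation}
In this section $K$ is independent of $N$ and of the cutoff radius $\delta$ introduced next.

We wish to cut off the nonlinearity without losing the Hamiltonian structure (compare \cite{mielke91}). Let $\rho_1$ be the $L^2$ norm of $\by$, and let $\rho_2=\|(I-\Pi^c)\bz\|$. The $L^2$ and $H^1$ norms are uniformly equivalent on $E^c$, so $\|\by\|\le K(\rho_1+\rho_2)$. Take a smooth function $\chi$ equal to one on $[-1,1]$ and supported in $(-2,2)$, and set
\[
\tilde H=\bar H+\chi(\rho_1/\delta)\chi(\mu/\delta)(H-\bar H),\qquad G=\chi(\rho_2/\delta)\,(V_{\tilde H}-\bar M\bz).
\]
On the support of $G$ we have $\|\by\|+|\mu|\le K\delta$. Put $\varkappa=\epsilon_N+K_N\delta$, where $K_N$ bounds the Taylor remainders of $H$ and $V_H$. On that support:
\begin{itemize}
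\item $H-\bar H$ is $O(\varkappa\delta^2)$, with derivative $O(\varkappa\delta)$;
\item $V_H-\bar M\bz$ is $O(\varkappa\delta)$, with derivative $O(\varkappa)$;
\item the Hamiltonian vector field of $\chi(\rho_1/\delta)$ is $O(\delta^{-1})$, with derivative $O(\delta^{-2})$.
\end{itemize}
The last point is the reason for using the $L^2$ norm: the Hamiltonian vector field of $\rho_1^2$ is a bounded linear map. The product rule now gives, for derivatives in $(\bz,\mu)$,
\begin{equation}\label{small}
\|G\|\le K\varkappa\delta,\qquad \|DG\|\le K\varkappa .
\end{equation}
We make $\varkappa$ small by choosing first $N$ and then $\delta$.

We apply the global center-stable manifold theorem \cite{hps77,gallay93} to $\dot\bz=\bar M\bz+G(\bz,\mu)$, $\dot\mu=0$, in the following form. Suppose that \eqref{tri} holds, that $G$ vanishes at the origin and has bounded derivatives up to order $k+1$, and that $\sup\|DG\|$ is smaller than a constant depending only on $K,\nu,\Lambda,k$. Then the initial data of the solutions that are $O(\e^{\nu t})$ as $t\to\infty$ form an invariant $C^k$ graph $\W$ over $E^s\oplus E^c\oplus\R$. Its tangent vectors are the initial data of the $O(\e^{\nu t})$ solutions of the variational equation.

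This characterization shows that $\W$ is reflection symmetric. It also shows that the section $\W_\mu$ at $\mu=0$ is tangent at the origin to the center-stable space of $M_0$. The subspace $\{p_\theta=0,\,P_Y=0\}$ is invariant, since $H$ and $\bar H$ vanish on it. There the vector field is a small Lipschitz perturbation of an operator similar to $L$, so by Gronwall's inequality this subspace lies in $\W_\mu$.

On $\W$, variation of constants and \eqref{small} give $\rho_2(\bz(t))\le K\|\by(0)\|+K\varkappa\delta$ for $t\ge0$. An orbit on $\W$ that starts near the origin therefore never meets the cutoff in $\rho_2$, and it is an orbit of $\tilde H$ for all positive times. By translation invariance it conserves $J$; this is Noether's identity on $H^2$, extended by density. Consequently, if $\bz_1,\bz_2$ solve the variational equation at fixed $\mu$, the quantities
\[
\omega(\bz_1,\bz_2),\qquad \d\tilde H(\bz)\bz_1,\qquad \d J(\bz)\bz_1
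\]
are constant in time. By \eqref{tri}, \eqref{small} and the roughness of exponential dichotomies, the initial data of the solutions that are $O(\e^{-\Lambda t/2})$ form a graph over $E^s$. This graph has codimension four in the tangent space of $\W_\mu$. Take $\bz_1(0)$ in it and $\bz_2(0)$ tangent to $\W_\mu$. Since $\bz_2$, $\d\tilde H(\bz)$ and $\d J(\bz)$ are $O(\e^{\nu t})$, all three quantities tend to zero, and so they vanish. Returning to the original variables, we have proved the following.

\begin{lemma}\label{lemcs}
Near $(X_0,0)$ and for small $\mu$, there is a $C^k$ family of reflection symmetric manifolds $\W_\mu\subset\X\times\X$ with these properties.
\begin{enumerate}
\item[(i)] $\W_\mu$ contains $\{P=0\}$, and $V_H$ is tangent to $\W_\mu$.
\item[(ii)] $\W_0$ is tangent to $\X\times\mathrm{span}(\zeta_0^*,\zeta_1^*)$ at $(X_0,0)$. Thus $X$, $p_0=\la P,\zeta_0\ra$ and $p=\la P,\zeta_1\ra$ are coordinates on $\W_\mu$.
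\item[(iii)] Each tangent space $T\W_\mu$ has a subspace $E$ of codimension four on which $\d H$ and $\d J$ vanish, and such that $\omega(E,T\W_\mu)=0$.
\end{enumerate}
\end{lemma}

\section{Exact amplitude equation at the drift bifurcation}\label{amp}
We now solve \eqref{eik}. Several steps lose derivatives, which is harmless because $k$ is arbitrary.

At $X=X_0$ we have $J=p_0$, so the equation $J=0$ can be solved for $p_0$ on $\W_\mu$. On the resulting manifold, $p=0$ implies $P=0$. Hence it has the form $P=p\,\hat n(X,p,\mu)$, where $\hat n(X_0,0,0)=\zeta_1^*$ and $\la\hat n,X'\ra=0$. There
\begin{equation}\label{factor}
H=p\Big[\la\hat n,F\ra+\frac p2\la\hat n,\bQ\hat n\ra\Big].
\end{equation}
At the base point the bracket vanishes and has $p$-derivative $\sigma^2/2$. Its zero set is therefore a graph $p=p_*(X,\mu)$. Writing $n=\hat n(X,p_*,\mu)$, we obtain
\begin{equation}\label{nF}
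\la n,F\ra=-\tfrac12p_*\la n,\bQ n\ra,\qquad \la n,X'\ra=0 .
\end{equation}
By symmetry, $p_*(\Rf X)=-p_*(X)$ and $n(\Rf X)=-\Rf n(X)$.

To expand $p_*$ we use a curve of approximate traveling pulses,
\[
X(b)=\Big(u_b,\ \sum_{j=0}^3(b/\alpha)^j\partial_x^ju_b\Big),\qquad u_b=U_\mu+b^2\varphi,
\]
where $\varphi$ is the even solution of $w*(f'(U_\mu)\varphi)-(1+\beta)\varphi=\beta U_\mu''/\alpha^2$. We have $\Rf X(b)=X(-b)$, and $\partial_bX=\zeta_1$ at $b=\mu=0$. Substitution gives
\[
F(X(b),\mu)+b\,\partial_xX(b)=\Big(-\frac{\mu b}\alpha U_\mu'-\frac{\beta b^3}{\alpha^3}U_\mu''',\ 0\Big)+O(b^4+|\mu b^3|).
\]
Pairing with $n=\zeta_1^*+O(|b|+|\mu|)$ and using \eqref{nF}, we find
\begin{equation}\label{pexp}
p_*(X(b),\mu)=-\frac2{\sigma^2}(\mu b-\Gamma b^3)+O\big(|b|(|b|+|\mu|)(b^2+|\mu|)\big).
\end{equation}
In the coordinates $(b,Y)\mapsto X(b)+Y$, with $\la\zeta_1^*,Y\ra=0$, it follows that $\partial_b^3p_*\ne0$ near the base point. Thus $\{p_*\neq0\}$ is dense for each $\mu$.

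Next we show that $p_*n$ is a gradient. Let $\Sigma$ be its graph, and consider a point where $p_*\ne0$. By \eqref{factor}, $\d H$ and $\d J$ are independent on $T\W_\mu$ there, and $T\Sigma$ is their common kernel. So $T\Sigma$ contains $V_H$ and the space $E$ of Lemma \ref{lemcs}, and $\omega$ descends to the two-dimensional quotient $T\Sigma/E$. The form $\omega(V_H,\cdot)=\d H$ does not vanish on $T\W_\mu$, so $V_H\notin E$. It does vanish on $T\Sigma$. An alternating form on a plane with a nontrivial kernel is zero, and therefore $\omega=0$ on $T\Sigma$. By density this holds everywhere, and the Poincar\'e lemma gives $p_*n=\nabla S$.

The hyperplanes $\ker\la n,\cdot\ra$ thus satisfy the Frobenius condition where $p_*\neq0$, and hence everywhere by continuity. They are transverse to the curve $X(b)$. The Frobenius theorem with parameters \cite{lang99} provides a unique function $q(X,\mu)$ such that $\nabla q$ is parallel to $n$ and $q(X(b),\mu)=b$. By uniqueness, $q$ is odd under $\Rf$. The function $S$ is constant on the level sets of $q$, so $S=\Phi(q,\mu)$. Now \eqref{nF} becomes
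\begin{equation}\label{qeq}
\la\nabla q,F\ra=-\tfrac12\,\partial_q\Phi\,\la\nabla q,\bQ\nabla q\ra .
\end{equation}
The identity $\la\nabla q,X'\ra=0$ shows that $q$ is invariant under small translations, first for $X\in H^2$ and then by density. We extend it to a neighborhood of the circle of bumps by $q(X):=q(\T_{-\theta(X)}X)$. Locally this equals $q(\T_{-s}X)$ for a fixed $s$, so the extension is as smooth as $q$ and satisfies \eqref{qeq}.

It remains to make $\Phi$ exactly quartic. Its derivative $p_*\la n,\partial_bX\ra$ is odd in $b$ and has the expansion \eqref{pexp}. By Whitney's theorem on even functions \cite{whitney43},
\[
\Phi(b,\mu)=\phi(b^2,\mu),\qquad \partial_y\phi(y,\mu)=\sigma^{-2}(\Gamma y-\mu)+O(y^2+\mu^2).
\]
The Morse lemma with a parameter gives $\phi=\phi_*(\mu)+\Theta^2/(2\Gamma\sigma^2)$, where $\Theta(y,\mu)=\Gamma y-\mu+O(y^2+\mu^2)$. Define
\[
m(\mu)=-\Theta(0,\mu),\qquad \xi=q\Big(\frac1\Gamma\int_0^1\partial_y\Theta(sq^2,\mu)\,\d s\Big)^{1/2}.
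\]
Then $\Theta(q^2,\mu)=\Gamma\xi^2-m$, so that $-\frac12\partial_\xi\Phi=(m\xi-\Gamma\xi^3)/\sigma^2$. Equation \eqref{qeq} keeps its form when $q$ is reparametrized, and it becomes \eqref{eik}. We have reached our main result.

\begin{theorem}\label{thmamp}
Assume {\rm(H1)} and {\rm(H2)}, and let $k\ge4$. There are $C^k$ functions $m(\mu)=\mu+O(\mu^2)$ and $\xi(X,\mu)$, defined for small $|\mu|$ and for $X$ in a fixed neighborhood of $\{\T_\theta X_0\}$, that solve \eqref{eik}. The function $\xi$ has bounded derivatives and satisfies
\[
\xi(\T_\theta X,\mu)=\xi(X,\mu)=-\xi(\Rf X,\mu),\qquad\nabla\xi(X_0,0)=\zeta_1^*.
\]
For every $\ve>0$, and as long as the solution of \eqref{model} stays in this neighborhood, $\xi(X(t),\mu)$ obeys \eqref{exact}. There $B$ is a standard Brownian motion, and $\ve^2r(X,\mu)$ is the It\^o correction, with $r$ bounded.
\end{theorem}

The Taylor coefficients of $m$ can be read off from \eqref{eik}. We demonstrate this for $w(x)=\mathbf C(x)=\cos x$ and a general firing rate. Put $I(A)=\int\cos y\,f(A\cos y)\,\d y$. Then $U_\mu=A_\mu\cos x$ with $I(A_\mu)=(1+\beta)A_\mu$, and $\Gamma=1/\alpha$, $\sigma=\alpha/A_0$. Hypothesis (H1) says that $h_1:=1+\alpha-I'(A_0)>0$, and $A_\mu/A_0=1-\mu/h_1+O(\mu^2)$.

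The first Fourier modes form an invariant subspace that carries all the noise, so \eqref{eik} restricts to it. There we write $u=A_\mu\e^\rho\cos(x-\theta)$ and use $(\theta,\rho,p,c)$ as coordinates, where now $p=\dot\rho$ and $c=\dot\theta$. Let $h(\rho)=1+\beta-I(A_\mu\e^\rho)/(A_\mu\e^\rho)$, so that $h(0)=0$ and $h'(0)=h_1+O(\mu)$. The complex amplitudes $\mathfrak u=A_\mu\e^{\rho+i\theta}$ and $\mathfrak v$ of $u$ and $v$ satisfy
\[
\dot{\mathfrak u}=(\beta-h)\mathfrak u-\beta\mathfrak v,\qquad \d\mathfrak v=\alpha(\mathfrak u-\mathfrak v)\,\d t+\ve(\d B_1+i\,\d B_2).
\]
Differentiating $p+ic=\dot{\mathfrak u}/\mathfrak u$, we find the drift
\[
\dot\rho=p,\qquad \dot p=c^2-\alpha h-(h'+h+p-\mu)p,\qquad \dot c=(\mu-h-2p)c,
\]
and the clock rate $a=(\beta A_0/\alpha A_\mu)^2\e^{-2\rho}(\xi_p^2+\xi_c^2)$. Since $\xi$ is odd in $c$, we may write
\[
\xi=c\,\e^{l_0+l_1},\qquad l_0=2\rho-\frac1\alpha\Big(p+\int_0^\rho(h'+h-\mu)\,\d\rho\Big),
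\]
where $l_1$ is even in $c$ and vanishes at the origin. With $y=c^2/\alpha$, division of \eqref{eik} by $\xi$ yields
\begin{equation}\label{coseik}
\mu-y+p^2/\alpha+\dot l_1=a\,(m-\xi^2/\alpha).
\end{equation}
We expand in $(\mu,\rho,p,y)$, with $l_1=k_0\mu+k_1\rho+k_2p+k_3y+\cdots$ and $m=\mu+m_2\mu^2+\cdots$. The linear terms of \eqref{coseik} give $k_1p+k_2(\alpha y-\alpha h_1\rho-h_1p)=0$, so $k_1=k_2=0$.

For the quadratic terms we restrict to the surface $p=0$, $h=y$. On it, $\dot\rho=\dot p=0$ and $\dot y=2y(\mu-y)$. To first order we have $l_0=\lambda_0y$ and $a=1+a_0\mu+(\lambda_0+6k_3)y$, where
\[
\lambda_0=\frac2{h_1}-\frac1\alpha,\qquad a_0=\frac2\alpha+\frac2{h_1}+2k_0 .
\]
Therefore
\[
2k_3y(\mu-y)=(\mu-y)\big[a_0\mu+(\lambda_0+6k_3)y\big]+m_2\mu^2-2y\big[k_0\mu+(\lambda_0+k_3)y\big].
\]
The coefficients of $y^2$, $\mu y$ and $\mu^2$ give in turn $k_3=-\lambda_0/2$, $a_0+2k_0=-\lambda_0$ and $m_2=-a_0$. The constant $h_1$ cancels, and for every admissible firing rate
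\begin{equation}\label{mcos}
m(\mu)=\mu-\frac{3\mu^2}{2\alpha}+O(\mu^3).
\end{equation}

\section{Attractivity near the drift bifurcation}\label{attract}
We return to general $w$ and $Q$, and show that $\xi$ controls the whole field. To treat all ratios of $\mu$ to $\ve$ together, we introduce the scales
\[
\eta=\sqrt{|\mu|+\ve},\qquad \ell=\frac{\mu_++\ve}{\eta},\qquad c_*=\sqrt{m_+/\Gamma},
\]
where $\mu_+=\max(\mu,0)$. The typical speed is $\ell$, the local relaxation time is $\eta^{-2}$, and $\ve/\eta\le\ell\le\eta$. We assume from now on that $\eta$ is small.

Let $Y=X-\T_{\theta}X_\mu$ with $\theta=\theta(X)$, and let $d(X)=\|Y\|$. We fix a small $\delta_0$, so that in particular $1/2\le a\le2$ when $d\le\delta_0$, and we set
\[
\tau=\inf\{t:d(X(t))\ge\delta_0\}.
\]
The operator $L_\theta=\T_\theta L\T_{-\theta}$ and its stable projection $\mathcal S_\theta$ are smooth in $\theta$ in operator norm, because $U$ is smooth. Choose $t_1$ such that $\e^{t_1L}$ has norm at most $1/2$ on the stable space, and define
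\[
V(X)=\int_0^{t_1}\|\e^{tL_\theta}\mathcal S_\theta Y\|^2\d t\asymp\|\mathcal S_\theta Y\|^2,\qquad \Err=\sqrt V+\xi^2+|\mu\xi| .
\]

The vector $\T_{-\theta}Y$ lies in $\mathcal Y$, which contains $\zeta_1$ but not $\zeta_0$. Its $\zeta_0$ component is therefore $O(\sqrt V)$. Since $\xi(X_\mu,\mu)=0$ by symmetry, its $\zeta_1$ component is $\xi+O(d^2+|\mu|d)$. Hence $d^2\asymp V+\xi^2$ and
\begin{equation}\label{slave}
\T_{-\theta}X=X_\mu+\xi\zeta_1+O(\Err),\qquad c=\xi+O(\Err),\qquad a=1+O(|\mu|+\Err).
\end{equation}
The last estimate uses that $a(X_\mu+b\zeta_1)$ is even in $b$.

Along the deterministic flow, $\dot\theta=O(d)$ and $\mathcal S_\theta\T_\theta X_\mu'=O(\mu)$. Thus $y=\mathcal S_\theta Y$ satisfies $\dot y=L_\theta y+O(d^2+|\mu|d)$, which gives $\dot V\le-\frac34\|y\|^2+K\|y\|(d^2+|\mu|d)$. Let $\G$ be the generator of \eqref{model}. Using Young's inequality for $V$, and \eqref{exact} for $\xi$, we obtain
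\begin{equation}\label{GV}
\G V\le-\kappa V+K(\xi^4+\mu^2\xi^2+\ve^2),\qquad \G\xi^2\le-\kappa(\xi^4+\eta^2\xi^2)+K\eta^2\ell^2 .
\end{equation}
For a large constant $K_0$, the function $\Psi=V+K_0\xi^2\asymp d^2$ then satisfies
\begin{equation}\label{GPsi}
\G\Psi\le-\kappa(V+\xi^4+\eta^2\xi^2)+K\eta^2\ell^2 .
\end{equation}
We draw three conclusions from this inequality.

First, suppose that $d(X(0))\le K\ell$, and let $\varsigma\le\tau$ be a stopping time with $\E\varsigma\le T$, where $T\ge\eta^{-2}$. Integrating \eqref{GPsi} and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{intE}
\E\int_0^\varsigma\Err\,\d t\le K\eta\ell T,\qquad \E\int_0^\varsigma|a-1|\,\d t\le K\eta^2T .
\end{equation}

Second, exits are rare. Choose $\Psi_1,\delta_1>0$ such that $\Psi\ge2\Psi_1$ when $d=\delta_0$, and $\Psi\le\Psi_1$ when $d\le\delta_1$. Where $\Psi\ge\Psi_1$ we have $\G\Psi\le-\kappa$. Let $\phi(s)=\e^s-1-s-s^2/2$ for $s\ge0$, and $\phi=0$ otherwise. This function is $C^2$ and satisfies $\phi''\le2\phi'+1$. For $\lambda=\kappa_0/\ve^2$ with $\kappa_0$ small,
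\[
\G\,\phi(\lambda(\Psi-\Psi_1))\le-\kappa\lambda\phi'+K\ve^2\lambda^2\phi''\le K\lambda .
\]
If $d(X(0))\le\delta_1$, optional stopping gives, for every stopping time $\varsigma$,
\begin{equation}\label{exit}
\Prob(\tau\le\varsigma)\le\frac{K\lambda}{\phi(\lambda\Psi_1)}\E(\varsigma\wedge\tau)\le\e^{-\kappa/\ve^2}\,\E(\varsigma\wedge\tau).
\end{equation}

Third, by \eqref{GPsi} and Jensen's inequality, $\E[\Psi(X(t));t<\tau]$ is a subsolution of $\dot y=-\kappa(y^2+\eta^2y)+K\eta^2\ell^2$. Hence
\[
\E[\Psi(X(t));t<\tau]\le K\ell^2+\frac{\eta^2}{\e^{\kappa\eta^2t}-1}.
\]
For $\varrho=(|\xi|-c_*)_+$, equation \eqref{exact} gives $\G\varrho^2\le-\kappa(\varrho^4+\eta^2\varrho^2)+K\ve^2$. So the same bound holds for $\varrho^2$, with $\ve/\eta$ in place of $\ell$. Markov's inequality and \eqref{exit} now show that solutions are attracted to the set
\[
\mathcal C_R=\{X:\ d(X)\le R\ell,\ |\xi|\le c_*+R\ve/\eta\}.
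\]

\begin{theorem}\label{thmattr}
If $d(X(0))\le\delta_1$ and $t\ge K\eta^{-2}\log(2\eta^2/\ve)$, then for all $R\ge1$,
\[
\Prob\big(t<\tau\text{ and }X(t)\in\mathcal C_R\big)\ge1-KR^{-2}-t\,\e^{-\kappa/\ve^2}.
\]
\end{theorem}

From now on we fix a large $R$ and take $X(0)\in\mathcal C_R$. Constants, and the required smallness of $\eta$, may depend on $R$. This set contains the bumps and the bifurcating pulses. Indeed, $\xi$ and $V$ are constant along a pulse, so \eqref{eik} and \eqref{GV} with $\ve=0$ force $\xi=\pm c_*$ and $V=O(\mu^2)$.

\section{Noise-induced switching of traveling pulses}\label{switch}
We now compare $\xi$ with scalar diffusions. Introduce the clock $s(t)=\int_0^ta\,\d t'$, and define $\hat\xi(s(t))=\xi(X(t),\mu)$ for $t\le\tau$. Put $g(x)=mx-\Gamma x^3$. By the Dambis--Dubins--Schwarz theorem there is a Brownian motion $B$, on an enlarged probability space, such that
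\[
\d\hat\xi=[g(\hat\xi)+\ve^2\sigma^2b(s)]\,\d s+\ve\sigma\,\d B,\qquad |b|\le b_0,
\]
with $b_0$ independent of $\mu$ and $\ve$. We continue $\hat\xi$ beyond $s(\tau)$ with $b=0$. Let $z$ solve the renormalized Landau equation
\begin{equation}\label{landau}
\d z=(mz-\Gamma z^3)\,\d s+\ve\sigma\,\d B,\qquad z(0)=\hat\xi(0),
\end{equation}
and let $z_\pm$ solve the same problem with the additional drift $\pm\ve^2\sigma^2b_0$. The noise cancels in differences, so the comparison principle for ordinary differential equations gives
\begin{equation}\label{sandwich}
z_-\le\hat\xi\le z_+,\qquad z_-\le z\le z_+\qquad\text{for all }s\ge0 .
\end{equation}

We need a few properties of \eqref{landau}. Its stationary density and its mean passage time from $x_0$ to $x_1>x_0$ are \cite{gardiner04}
\begin{equation}\label{Tformula}
P_0(x)\propto\exp\frac{2mx^2-\Gamma x^4}{2\ve^2\sigma^2},\qquad \bT(x_0,x_1)=\frac2{\ve^2\sigma^2}\int_{x_0}^{x_1}\!\!\int_{-\infty}^y\frac{P_0(y')}{P_0(y)}\,\d y'\,\d y .
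\end{equation}
Let $\varsigma_x$ be the hitting time of $x$, and set
\[
t_*=\eta^{-2}\exp\big(m_+^2/(2\Gamma\sigma^2\ve^2)\big),\qquad x_R=c_*+R\ve/\eta .
\]
We claim that
\begin{gather}
\int\e^{|x|/\ell}P_0\,\d x\le K,\qquad\int_{-\infty}^{-c_*}P_0\,\d x\ge\kappa,\qquad \sup_{|x|\le x_R}\E_{P_0}\varsigma_x\le Kt_*,\label{scalar1}\\
\kappa t_*\le\bT(-c_*,0)\le\bT(-\infty,x_R)\le Kt_*\qquad\text{if }\mu\ge\ve/R.\label{scalar2}
\end{gather}
There are three cases.
\begin{itemize}
\item If $\mu/\ve\ge0$ is bounded, we measure $z$ in units of $\sqrt\ve$ and time in units of $1/\ve$. The only parameter left is $m/\ve$, and the bounds follow by continuity.
\item If $\mu<0$, we use the units $\ell$ and $\eta^{-2}$. The noise becomes $\sigma$, the target lies in $[-R,R]$, and the drift becomes $-a_1x-a_3x^3$ with $a_i\ge0$ and $a_1+a_3\asymp1$. This family is uniformly confining, which gives \eqref{scalar1}.
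\item If $\mu/\ve$ is large, we use the units $c_*$ and $1/m$. The drift becomes $x-x^3$, with small variance $\Gamma\sigma^2\ve^2/m^2$, and $x_R$ lies within a bounded number of standard deviations of the well. Laplace's method gives the bounds. The range $y<-c_*$ contributes only $O(m^{-1}\log(m/\ve))$ to $\bT(-\infty,x_R)$.
\end{itemize}
In the last case we also recover Kramers' formula: both $\bT(-c_*,c_*)$ and $2\bT(-c_*,0)$ equal
\begin{equation}\label{kramers}
\frac{\sqrt2\,\pi}m\exp\Big(\frac{m^2}{2\Gamma\sigma^2\ve^2}\Big)\big[1+O(\ve^2/\mu^2)\big].
\end{equation}

Now let $\mu\ge\ve/R$, so that $\ell=\eta\asymp\sqrt\mu$. Suppose that $\xi=-c_*$ initially, and fix $x\in[0,c_*]$. Let $\tau_x$ and $\hat\varsigma$ be the first times at which $\xi(X(t),\mu)$ and $\hat\xi(s)$, respectively, reach $x$. By \eqref{sandwich}, $\hat\varsigma$ lies between the passage times of $z_+$ and $z_-$. Their means are given by \eqref{Tformula} with an extra factor $\e^{\pm2b_0(y'-y)}$ in the integrand. For $|y|\le c_*$ this factor differs from one by at most $K\ell\e^{|y'|/\ell}$. The first two bounds in \eqref{scalar1} then give
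\[
\E\hat\varsigma=\bT(-c_*,x)[1+O(\ell)].
\]

It remains to undo the change of clock. We have $s(\tau_x\wedge\tau)=\hat\varsigma\wedge s(\tau)$, so $\E(\tau_x\wedge\tau)\le2\E\hat\varsigma\le Kt_*$. Since $t_*\le\ve^{-1}\e^{K\mu^2/\ve^2}$ and $\mu$ is small, \eqref{exit} gives $\Prob(\tau\le\tau_x)\le\e^{-\kappa/\ve^2}$. After $s(\tau)$ the process $\hat\xi$ follows \eqref{landau}, and therefore
\[
0\le\E\hat\varsigma-\E s(\tau_x\wedge\tau)\le\Prob(\tau\le\tau_x)\,\bT(-\infty,x)\le K\e^{-\kappa/\ve^2}t_* .
\]
Finally, $\E|s(\tau_x\wedge\tau)-\tau_x\wedge\tau|\le K\eta^2t_*$ by \eqref{intE}. Since $\bT(-c_*,x)\asymp t_*$ by \eqref{scalar2}, these estimates combine as follows.

\begin{theorem}\label{thmswitch}
Let $\mu>0$ be small and $0<\ve\le R\mu$. Let $X(0)\in\mathcal C_R$ satisfy $\xi=-c_*$, as the left-moving pulse does. Then, uniformly in $\ve$ and in $x\in[0,c_*]$,
\[
\E(\tau_x\wedge\tau)=\bT(-c_*,x)\,[1+O(\sqrt\mu)],\qquad \Prob(\tau\le\tau_x)\le\e^{-\kappa/\ve^2}.
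\]
In particular, $\E(\tau_{c_*}\wedge\tau)$ is given by \eqref{EK}.
\end{theorem}

The prediction $\la T\ra$ of \cite{kf14} is $\bT(-c_*,0)$ with $m$ replaced by $\mu$. We compare the two using \eqref{kramers} when $\mu/\ve\to\infty$, and continuity when $\mu/\ve$ is bounded. As $\mu\to0$ with $\ve\le R\mu$,
\[
\log\frac{\E(\tau_0\wedge\tau)}{\la T\ra}=\frac{m^2-\mu^2}{2\Gamma\sigma^2\ve^2}+o(1).
\]
Thus the prediction is asymptotically exact whenever $\mu^3/\ve^2\to0$. For the cosine weight and correlation, \eqref{mcos} gives
\[
\log\frac{\E(\tau_0\wedge\tau)}{\la T\ra}=-[3+O(\mu)]\frac{A_0^2\,\mu^3}{2\alpha^2\ve^2}+o(1),
\]
so the condition is also necessary. In the scaling $\ve\propto\mu^2$ adopted in \cite{kf14}, the discrepancy is exponentially large in $1/\mu$. If $\sigma$ is evaluated on $U_\mu$ instead of $U$, as in the example of \cite{kf14}, the number $3$ becomes $3-2\alpha/h_1$. The conclusion is the same unless $h_1=2\alpha/3$.

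\section{Noise-induced wandering of bumps and pulses}\label{wander}
Lastly, we show that the field follows a single solution of \eqref{landau} through its reversals. Gronwall's inequality is useless on such time scales, and we rely on monotonicity instead.

The stationary densities of $z_\pm$ are proportional to $\e^{\pm2b_0x}P_0(x)$. Together with $P_0$ they are stochastically ordered, and by \eqref{scalar1} their means are $O(\ell^2)$. We can therefore construct stationary solutions $Z_-\le Z\le Z_+$ of the three equations, driven by one Brownian motion, with $\E(Z_+-Z_-)\le K\ell^2$.

Let $\varsigma$ be the first time at which $Z$ equals $z(0)$, and let $T\ge t_*$. Restart the two tilted equations from the point $z(0)$ at time $\varsigma$. This produces a copy of $(z_-,z_+)$ that is independent of $\varsigma$ and stays between $Z_-$ and $Z_+$. Hence
\[
K\ell^2T\ge\E\int_\varsigma^\infty\e^{-s/T}(Z_+-Z_-)\,\d s\ge\E\,\e^{-\varsigma/T}\;\E\int_0^\infty\e^{-s/T}(z_+-z_-)\,\d s .
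\]
By Jensen's inequality and \eqref{scalar1}, $\E\,\e^{-\varsigma/T}\ge\kappa$. The same argument applies with $Z^2$ in place of $Z_+-Z_-$. Using \eqref{sandwich}, we obtain
\begin{equation}\label{L1}
\E\int_0^{2T}|\hat\xi-z|\,\d s\le K\ell^2T,\qquad \E\int_0^{2T}z^2\,\d s\le K\ell^2T .
\end{equation}
Together with \eqref{slave} and \eqref{intE}, the first bound controls the profile of the field.

To control its position, let $\varphi$ have Lipschitz constant one and satisfy $\varphi(0)=0$. By \eqref{slave}, $|\varphi(c)-a\varphi(\xi)|\le K\Err$. Thus, for $t\le T\wedge\tau$,
\begin{multline*}
\Big|\int_0^t\varphi(\dot\Delta)\,\d t'-\int_0^t\varphi(z)\,\d s\Big|\le K\int_0^{T\wedge\tau}\Err\,\d t'+\int_0^{2T}|\hat\xi-z|\,\d s\\
+|s(t)-t|^{1/2}\Big(\int_0^{2T}z^2\,\d s\Big)^{1/2}.
\end{multline*}
By \eqref{intE}, \eqref{L1} and the Cauchy--Schwarz inequality, the supremum of each term has mean $O(\eta\ell T)$. We summarize these bounds.

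\begin{theorem}\label{thmapprox}
Let $|\mu|+\ve$ be small, with $\mu$ of either sign, and let $X(0)\in\mathcal C_R$. There is a solution $z$ of \eqref{landau} such that, for every $T\ge t_*$ and every $\varphi$ as above,
\begin{gather*}
\E\int_0^{T\wedge\tau}\big\|\T_{-\Delta(t)}X(t)-X_\mu-z(s(t))\zeta_1\big\|\,\d t\le K\eta\,\ell T,\\
\E\sup_{t\le T\wedge\tau}\Big|\int_0^t\varphi(\dot\Delta)\,\d t'-\int_0^t\varphi(z)\,\d s\Big|\le K\eta\,\ell T .
\end{gather*}
Moreover, $\E\sup_{t\le T\wedge\tau}|s(t)-t|\le K\eta^2T$ and $\Prob(\tau\le T)\le T\e^{-\kappa/\ve^2}$.
\end{theorem}

The choice $\varphi(x)=x$ gives the position, with an error of order $\sqrt{|\mu|+\ve}$ relative to the distance $\ell T$ traveled. Other choices compare the histogram of the speed with that of $z$.

The profile $X_\mu+z\zeta_1$ is the leading part of the ansatz of \cite{kf14}. On the short window $t\le R\eta^{-2}\wedge\tau$, its residual is also small uniformly in time. Indeed, $g'\le m$ gives $|\hat\xi-z|\le K\ve^2/\eta^2$ there. From \eqref{exact}, \eqref{GV} and $DV=O(\sqrt V)$ we get
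\[
\G\xi^8\le K\eta^2\ell^8,\qquad \G V^2\le K(\xi^8+\mu^4\xi^4+\ve^4).
\]
Optional stopping then gives $\sup|\xi|=O(\ell)$ and $\sup V^2=O(V(X(0))^2+\eta^2\ell^4)$ in probability. By \eqref{slave}, a residual that is initially $O(\eta^{1/2}\ell)$ keeps this size, in probability, throughout the window.

Theorem \ref{thmapprox} transfers limit laws from \eqref{landau} to the field. Consider first the critical window $m=\lambda\sigma\sqrt\Gamma\,\ve$, with $\lambda\in\R$ fixed and $X(0)=X_\mu$. Then
\[
z(t)=(\ve\sigma/\sqrt\Gamma)^{1/2}\,y(\ve\sigma\sqrt\Gamma\,t),\qquad \d y=(\lambda y-y^3)\,\d t+\d B .
\]
Let $p_\lambda\propto\e^{\lambda x^2-x^4/2}$ be the stationary density of $y$. The Poisson equation for the function $x$ has a solution with the bounded derivative $2p_\lambda(x)^{-1}\int_x^\infty x'p_\lambda\,\d x'$. By the martingale central limit theorem, $t^{-1/2}\int_0^ty$ is asymptotically normal with variance
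\[
\mathcal D(\lambda)=4\int_\R\Big(\int_x^\infty x'p_\lambda(x')\,\d x'\Big)^2\frac{\d x}{p_\lambda(x)} .
\]
This quadrature is known for particles with nonlinear friction \cite{lindner07,lindner08}. The error in Theorem \ref{thmapprox} is $O(\ve t)$, which is $o(\sqrt t)$ when $\ve^2t\to0$.

Consider next $\mu/\ve\to\infty$, with $z(0)=-c_*$ and $\bT=\bT(-c_*,c_*)$. After rescaling, $z$ is a diffusion with vanishing noise in a fixed symmetric double well. The finite-dimensional distributions of $z(\bT t)/c_*$ therefore converge to those of the Markov chain on $\{-1,1\}$ with unit jump rate \cite{kipnis85}; see also \cite{rezakhanlou23}. The second bound in \eqref{L1} supplies the tightness and uniform integrability needed to integrate this limit in time.

\begin{corollary}\label{corlimits}
{\rm(i)} Let $m(\mu)=\lambda\sigma\sqrt\Gamma\,\ve$ and $X(0)=X_\mu$. If $\ve\to0$, $\ve t\to\infty$ and $\ve^2t\to0$, then $(\Delta(t)-\Delta(0))/\sqrt t$ converges in law to a centered Gaussian with variance $\mathcal D(\lambda)/\Gamma$.

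{\rm(ii)} In the setting of Theorem \ref{thmswitch}, let $\mu\to0$ and $\ve/\mu\to0$ at any rate. Then, in law and locally uniformly in $t$,
\[
\frac{\Delta(\bT t)-\Delta(0)}{c_*\bT}\longrightarrow-\int_0^t(-1)^{\mathcal N(t')}\,\d t',
\]
where $\mathcal N$ is a Poisson process of unit rate.
\end{corollary}

Part (i) shows that, at $\beta=\alpha$ and on these time scales, the bump diffuses at a rate of order one. This rate depends on neither the strength nor the correlations of the noise. For the cosine weight it equals $\alpha\mathcal D(0)$, whatever the firing rate.

\section{Discussion}
We have shown that the stochastic Landau equation for the speed of a pulse becomes exact, up to the It\^o correction, after a change of amplitude, of clock and of bifurcation parameter. This yields the attractivity and approximation properties asked for in \cite{kf14}, at the leading order of the ansatz. It also extends them to all ratios of $\ve$ to $\mu$ and to exponentially long times. Reversal times are governed by the renormalized parameter $m(\mu)$, and the difference between $m$ and $\mu$ can matter as soon as $\ve^2\lesssim\mu^3$.

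Several questions remain. We need a smooth firing rate, so the Heaviside case is not covered. At fixed $\mu$, Theorem \ref{thmswitch} gives the exact exponential rate, but it determines the prefactor only up to $1+O(\sqrt\mu)$. Our results stop at the exit time $\tau$, after which the field may reach another attractor, such as the quiescent state. We expect the diffusive law of Corollary \ref{corlimits}(i) to persist well beyond $t\sim\ve^{-2}$, but a proof would require mixing estimates for the stable modes. Finally, for traveling spots in the plane the velocity has two components. The dimension count in section \ref{amp} and the comparison principle both fail there, and a different argument would be needed.

\end{document}
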